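\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\n}{\vec{n}}
\DeclareMathOperator{\Div}{div}

\title[Second inner variations and Young's inequality]{On the second inner variations of Allen-Cahn type energies and the deficit in Young's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of N. Q. Le's formula for the limit of the second inner variations of the $p$-Laplace Allen-Cahn energies, $1<p<\infty$. The passage to the limit rests on one pointwise inequality, which replaces both the equipartition of energy and Reshetnyak's theorem. The discrepancy between this limit and the second inner variation of area is then the second derivative of the deficit in Young's inequality. Neither of the two second variations has to be expanded.
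\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The subject of this paper is the behavior of Allen-Cahn type energies under deformations of the domain, in the sharp interface limit. Our aim is an elementary proof of Theorem \ref{thm-main} below, which is due to Le \cite[Theorem 1.1]{Le2}.

Let $\Omega\subset\RR^N$ ($N\geq 2$) be a smooth bounded domain. Given a velocity field $\eta$ and an acceleration field $\zeta$ in $(C^1_c(\Omega))^N$, put
$$\Phi_t(x)=x+t\eta(x)+\frac{t^2}{2}\zeta(x).$$
When $|t|$ is small, $\Phi_t$ is a $C^1$ diffeomorphism of $\Omega$. The second inner variations of a functional $A$ at a function $u$, and of the area $E$ at a hypersurface $\Gamma\subset\Omega$, are
$$\delta^2A(u,\eta,\zeta)=\left.\frac{d^2}{dt^2}\right|_{t=0}A(u\circ\Phi_t^{-1}),\qquad
\delta^2E(\Gamma,\eta,\zeta)=\left.\frac{d^2}{dt^2}\right|_{t=0}\HH(\Phi_t(\Gamma)).$$

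\noindent{\bf Notation.} We write $(\cdot,\cdot)$ for the Euclidean inner product and $\nabla\eta$ for the matrix $(\partial\eta^i/\partial x_j)$. Let $u_0\in BV(\Omega,\{1,-1\})$ and $E_0=\{u_0=1\}$, and suppose that the two phases are separated by a $C^2$ interface $\Gamma=\partial E_0\cap\Omega$. We denote by $\n$ the unit normal to $\Gamma$ pointing out of $E_0$, and set $(\n,\n\cdot\nabla\eta)=\sum_{i,j}n_in_j\,\partial\eta^i/\partial x_j$. By the definition of the total variation and the divergence theorem,
\begin{equation}\label{perim}
\HH(\Gamma)=\frac12\int_\Omega|\nabla u_0|=\sup\left\{\int_\Gamma(\xi,\n)\,d\HH:\ \xi\in (C_c^1(\Omega))^N,\ |\xi|\leq1\right\}<\infty.
\end{equation}

\subsection{Second inner variations of Allen-Cahn energies and the discrepancy term}
For $1<p<\infty$, $q=\frac{p}{p-1}$ and $\e>0$, the $p$-Laplace Allen-Cahn energy of $u\in W^{1,p}(\Omega)$ is
$$E_{\e,p}(u)=\int_\Omega\left(\frac{\e^{p-1}|\nabla u|^p}{p}+\frac{W(u)}{q\e}\right)dx,\qquad W(u)=(1-u^2)^2.$$
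As $\e\to0$, these energies Gamma-converge to $c_p$ times the area of the interface \cite{Mo,Bou}, where
$$c_p=\int_{-1}^1W(s)^{1/q}\,ds.$$
Their second inner variations, however, do not converge to $c_p$ times that of the area. Le found the discrepancy in \cite{Le1} for $p=2$, and in \cite{Le2} for all $p$.

\begin{theorem}[{\cite[Theorem 1.1]{Le2}}]\label{thm-main}
Let $1<p<\infty$, and let $u_0\in BV(\Omega,\{1,-1\})$ have a $C^2$ interface $\Gamma$. Suppose that, as $\e\to0$,
\begin{equation}\label{hyp}
u_\e\to u_0\ \text{ in }L^1(\Omega)\qquad\text{and}\qquad E_{\e,p}(u_\e)\to c_p\HH(\Gamma).
\end{equation}
Then, for any $\eta,\zeta\in(C^1_c(\Omega))^N$,
$$\lim_{\e\to0}\delta^2E_{\e,p}(u_\e,\eta,\zeta)=c_p\left\{\delta^2E(\Gamma,\eta,\zeta)+(p-1)\int_\Gamma(\n,\n\cdot\nabla\eta)^2\,d\HH\right\}.$$
\end{theorem}

In \cite{Le2}, this formula is the basis of the applications to local minimizers, with or without a volume constraint. We do not revisit these applications, nor the Ginzburg-Landau result of that paper.

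The proof in \cite{Le2} has four steps. First, $\delta^2E_{\e,p}$ is expanded in terms of $\nabla\eta$ and $\nabla\zeta$. Second, equipartition of energy is established. Third, Reshetnyak's continuity theorem \cite{Res,Sp} is applied, in the manner of Luckhaus and Modica \cite{LM}, to find the limits of certain 2-tensors and 4-tensors. Finally, an algebraic identity from \cite{Le1} matches the result with the classical expansion of $\delta^2E$. For $p=2$, Le and Sternberg \cite{LS} allow vector fields without compact support, again by means of Reshetnyak's theorem. Gaspar \cite{Ga} treats solutions of the Allen-Cahn equation on closed manifolds, with multiplicities. He uses varifold convergence instead, and also compares the two expansions term by term.

Our approach is to compare the energy with the area {\it before} differentiating in $t$. Let $J_t$ be the Jacobian determinant of $\Phi_t$, and let $1/\lambda_t$ be the factor by which $\Phi_t$ changes the thickness of a thin layer around $\Gamma$. Per unit area of $\Gamma$, the deformed area is $J_t\lambda_t$, while the deformed energy turns out to be $c_pJ_t(\lambda_t^p/p+1/q)$ in the limit. The two are therefore separated by the deficit in Young's inequality,
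\begin{equation}\label{deficit}
h(\lambda)=\frac{\lambda^p}{p}+\frac1q-\lambda,\qquad h(1)=h'(1)=0,\quad h''(1)=p-1.
\end{equation}
Since $\lambda_0=1$, this accounts for the square in the discrepancy term, for its coefficient $p-1$, and for the absence of $\zeta$ from it.

\subsection{Limits of homogeneous integrals}
For $a\in\RR^N$ and $b\geq0$, let
$$e(a,b)=\frac{|a|^p}{p}+\frac{b^p}{q}.$$
We describe $u_\e$ by the rescaled variables
$$a_\e=-\e^{1/q}\nabla u_\e,\qquad b_\e=\big(W(u_\e)/\e\big)^{1/p},$$
so that $E_{\e,p}(u_\e)=\int_\Omega e(a_\e,b_\e)\,dx$. We call a function $G:\overline\Omega\times\RR^N\times[0,\infty)\to\RR$ {\it $p$-homogeneous} if $G(x,sa,sb)=s^pG(x,a,b)$ for all $s\geq0$. The only convergence result that we need is the following.

\begin{propo}\label{propo-G}
Assume \eqref{hyp}. If $G$ is continuous and $p$-homogeneous, then
$$\lim_{\e\to0}\int_\Omega G(x,a_\e,b_\e)\,dx=c_p\int_\Gamma G(x,\n,1)\,d\HH.$$
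\end{propo}

This is a diffuse analogue of Reshetnyak's theorem. It contains equipartition (take $G=\big||a|^p-b^p\big|$) and the tensor limits of \cite[Lemma 3.3]{Le2}, but we prove it directly, using none of these results.

The ingredients of the proof have a history. Combining Young's inequality with a primitive of $W^{1/q}$ is the Modica-Mortola trick; see \cite{Mo,Bou}. The quantity that controls our error is, for $p=2$, essentially the relative entropy of Fischer, Laux and Simon \cite{FLS}. Laux and Simon \cite{LaS} and Hensel and Laux \cite{HL} use such quantities, under energy convergence, to replace the diffuse normal by a fixed vector field. They do so through separate estimates for equipartition and for the tilt of the normal. We obtain a single estimate for all $G$ from the compactness device familiar from the proof of Korovkin's theorem \cite{Ko}. What we contribute is this one-step passage to the limit and the identification of the discrepancy through \eqref{deficit}.

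Two sections follow. Section \ref{sec-deform} derives Theorem \ref{thm-main} from Proposition \ref{propo-G}, and Section \ref{sec-limit} proves the proposition.

\section{Deformed energies and the deficit in Young's inequality}\label{sec-deform}

Here we prove Theorem \ref{thm-main}, taking Proposition \ref{propo-G} for granted. For $|t|\leq t_0$, with $t_0>0$ small, set
$$J_t=\det\nabla\Phi_t>0,\qquad M_t=(\nabla\Phi_t)^{-T},\qquad\text{and, on }\Gamma,\quad\lambda_t=|M_t\n|.$$

\begin{proof}[Proof of Theorem \ref{thm-main}]
{\it The energy.} The change of variables $y=\Phi_t(x)$ gives
$$E_{\e,p}(u_\e\circ\Phi_t^{-1})=\int_\Omega G_t(x,a_\e,b_\e)\,dx,\qquad G_t(x,a,b):=J_t(x)\,e\big(M_t(x)a,b\big).$$
The matrix $M_t$ is invertible, so all $t$-derivatives of $J_t$ and of $J_t|M_t\omega|^p$ are continuous in $(t,x,\omega)\in[-t_0,t_0]\times\overline\Omega\times S^{N-1}$. Writing $a=|a|\omega$, we see that each $\partial_t^kG_t$ is continuous (also at $a=0$), $p$-homogeneous, and bounded in absolute value by a constant times $e(a,b)$. We may thus differentiate under the integral sign. Proposition \ref{propo-G}, applied to $G=\partial_t^2G_t|_{t=0}$, yields
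\begin{equation}\label{energy}
\lim_{\e\to0}\delta^2E_{\e,p}(u_\e,\eta,\zeta)=c_p\int_\Gamma\left.\partial_t^2\right|_{t=0}\left[J_t\left(\frac{\lambda_t^p}{p}+\frac1q\right)\right]d\HH.
\end{equation}

{\it The area.} Consider a unit cube with base in $T_x\Gamma$ and last edge $\n$. Its image under $\nabla\Phi_t(x)$ has volume $J_t$. The base of the image has unit normal $M_t\n/\lambda_t$, so the height is $(\nabla\Phi_t\,\n,M_t\n)/\lambda_t=1/\lambda_t$, and the base has area $J_t\lambda_t$. Hence $\HH(\Phi_t(\Gamma))=\int_\Gamma J_t\lambda_t\,d\HH$ by the area formula, and
\begin{equation}\label{area}
\delta^2E(\Gamma,\eta,\zeta)=\int_\Gamma\left.\partial_t^2\right|_{t=0}\big[J_t\lambda_t\big]\,d\HH.
\end{equation}

{\it The difference.} From $M_t=I-t(\nabla\eta)^T+O(t^2)$ we get $\lambda_t=1-t(\n,\n\cdot\nabla\eta)+O(t^2)$. Since $J_0=1$, it follows from \eqref{deficit} that the integrands in \eqref{energy} and \eqref{area} differ by
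$$\left.\partial_t^2\right|_{t=0}\big[J_t\,h(\lambda_t)\big]=(p-1)(\n,\n\cdot\nabla\eta)^2.$$
This proves the theorem.
\end{proof}

\section{Limits of homogeneous integrals}\label{sec-limit}

We now prove Proposition \ref{propo-G}. By Young's inequality,
\begin{equation}\label{young}
b^{p-1}(\xi,a)\leq b^{p-1}|a|\leq e(a,b)\qquad\text{whenever }|\xi|\leq1,
\end{equation}
and the second inequality is an equality only if $|a|=b$. The next lemma uses the gap in \eqref{young} to compare $G$ with an expression that is linear in $b^{p-1}a$.

\begin{lemma}\label{lem-point}
Let $G$ be continuous and $p$-homogeneous. For each $\sigma>0$ there is a constant $C_\sigma\geq 0$ such that
\begin{equation}\label{point}
\big|G(x,a,b)-G(x,\xi,1)\,b^{p-1}(\xi,a)\big|\leq\sigma\,e(a,b)+C_\sigma\big[e(a,b)-b^{p-1}(\xi,a)\big]
\end{equation}
for all $x\in\overline\Omega$, $a\in\RR^N$, $b\geq0$ and $\xi\in\RR^N$ with $|\xi|\leq1$.
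\end{lemma}

\begin{proof}
Both sides are $p$-homogeneous in $(a,b)$, so we may assume that $e(a,b)=1$. Then $(x,a,b,\xi)$ ranges over a compact set. Let $R$ denote the left hand side of \eqref{point}, and let $D\geq0$ denote the square bracket. Where $D=0$, both inequalities in \eqref{young} are equalities. This forces $|a|=b=1$ and $\xi=a$, and so $R=0$. Therefore $R/D$ is continuous on the compact set $\{R\geq\sigma\}$, and any nonnegative upper bound for it there serves as $C_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propo-G}]
Write $e_\e=e(a_\e,b_\e)$, and let $\chi_\e$ be the characteristic function of $\{|u_\e|<1\}$. The function
$$\psi(s)=\int_{-1}^sW(r)^{1/q}\chi_{(-1,1)}(r)\,dr$$
is $C^1$ and Lipschitz. Thus $\psi(u_\e)\to\psi(u_0)=c_p\chi_{E_0}$ in $L^1(\Omega)$, and
$$m_\e:=-\nabla\psi(u_\e)=\chi_\e\,b_\e^{p-1}a_\e.$$
For $X\in(C^1_c(\Omega))^N$, integration by parts gives
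\begin{equation}\label{weak}
\lim_{\e\to0}\int_\Omega(X,m_\e)\,dx=c_p\int_{E_0}\Div X\,dx=c_p\int_\Gamma(X,\n)\,d\HH.
\end{equation}
By \eqref{young}, $|m_\e|\leq e_\e$, so $m_\e$ is bounded in $L^1(\Omega)$. By uniform approximation, the outer terms of \eqref{weak} are then equal for every $X\in(C_c(\Omega))^N$.

Fix $\sigma>0$ and $\xi\in(C^1_c(\Omega))^N$ with $|\xi|\leq1$, and put $X(x)=G(x,\xi(x),1)\,\xi(x)$. We apply \eqref{point} in $\Omega$ to $(a_\e,b_\e,\chi_\e\xi)$, and on $\Gamma$ to $(\n,1,\xi)$. As $\chi_\e$ takes only the values $0$ and $1$, and $e(\n,1)=1$, we obtain
\begin{align*}
|G(x,a_\e,b_\e)-(X,m_\e)|&\leq\sigma e_\e+C_\sigma\big[e_\e-(\xi,m_\e)\big]&&\text{a.e. in }\Omega,\\
|G(x,\n,1)-(X,\n)|&\leq\sigma+C_\sigma\big[1-(\xi,\n)\big]&&\text{on }\Gamma.
\end{align*}
Integrate the first inequality against $dx$ and the second against $c_p\,d\HH$. Using $\int_\Omega e_\e\,dx\to c_p\HH(\Gamma)$, together with \eqref{weak} for $X$ and for $\xi$, we find
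\begin{multline*}
\limsup_{\e\to0}\left|\int_\Omega G(x,a_\e,b_\e)\,dx-c_p\int_\Gamma G(x,\n,1)\,d\HH\right|\\
\leq2c_p\,\sigma\,\HH(\Gamma)+2c_p\,C_\sigma\left[\HH(\Gamma)-\int_\Gamma(\xi,\n)\,d\HH\right].
\end{multline*}
The constant $C_\sigma$ does not depend on $\xi$, and by \eqref{perim} the infimum of the last bracket over all such $\xi$ is zero. Letting $\sigma\to0$ finishes the proof.
\end{proof}

\begin{remark}
The interface entered the argument only through the divergence theorem and the area formula. Both hold for sets of finite perimeter \cite[Chapters 15 and 17]{Ma}. Hence Theorem \ref{thm-main} is true for every $u_0\in BV(\Omega,\{1,-1\})$, with $\Gamma$ the reduced boundary of $E_0$ in $\Omega$. In particular, it holds for the singular interfaces mentioned in \cite[Remark 1.1]{Le2}. Likewise, $W$ may be any continuous nonnegative function vanishing at $\pm1$.
\end{remark}

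\begin{remark}
Taking $G=\partial_t^kG_t|_{t=0}$ in Section \ref{sec-deform} gives the discrepancy of every order $k\geq0$:
$$\lim_{\e\to0}\left.\frac{d^k}{dt^k}\right|_{t=0}\Big[E_{\e,p}(u_\e\circ\Phi_t^{-1})-c_p\HH(\Phi_t(\Gamma))\Big]=c_p\int_\Gamma\left.\partial_t^k\right|_{t=0}\big[J_t\,h(\lambda_t)\big]\,d\HH.$$
For $k=1$ the right hand side vanishes, which is the known convergence of the first inner variations.
\end{remark}

\end{document}
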